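\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\res}{\upharpoonright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Every Real is a Sum of Four Reals of Minimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every real number is the sum of four reals of minimal Turing degree. The summands can be taken to be hyperimmune-free and of effective Hausdorff dimension $1$, hence of diagonally noncomputable ($\DNC$) degree. For almost every real, three such summands suffice and two do not. There is also a real that is not the sum of any two reals of minimal degree. The positive results come from an analogue of bushy tree forcing in which the size of a set of strings is measured by the Fourier coefficients of the measures it carries.
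\end{abstract}

\maketitle

\section{Introduction}

In 1956, Spector~\cite{Spector} constructed a minimal Turing degree. The reals of minimal degree form a set that is both null and meager, and a good deal of work has gone into finding out how large it is in other respects. In 1981, Jockusch and Posner~\cite{JP} showed that the minimal degrees generate all Turing degrees under join and meet. In 1993, Kumabe answered a question of Sacks by building a $\DNC$ function of minimal degree (see \cite{KL}), and introduced bushy trees for the purpose. In 2008, Downey and Greenberg~\cite{DG} found a minimal degree of effective packing dimension $1$.

Miller~\cite{Miller} asked for the Hausdorff dimension of the reals of minimal degree. Khan and Miller~\cite{KM} obtained minimal degrees that are $\DNC$ relative to any given oracle, and explained how a sufficiently slow-growing version of their construction would show that the dimension is $1$. Liu lowered the growth rate by a probabilistic splitting argument~\cite{Liu1}, and has very recently proved that the dimension is indeed $1$~\cite{Liu2}.

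In this paper we ask whether the set is large \emph{additively}. If a set is comeager or conull, then every real is a sum of two of its members, as Erd\H{o}s~\cite{Erdos} observed for the Liouville numbers. Dimension gives no conclusion of this kind, since a proper Borel subgroup of $\R$ can have Hausdorff dimension $1$~\cite{EV}. We know of no earlier result implying even that the reals of minimal degree generate $\R$ as a group.

Our main result, Theorem~\ref{thm:four}, is that they generate it in four steps. More generally, if $c_1,\dots,c_4$ are nonzero reals and $x$ is any real, then the equation
\[c_1z_1+c_2z_2+c_3z_3+c_4z_4=x\]
has a solution in reals of minimal degree. Nothing is assumed about the complexity of $x$ or of the coefficients. Each $z_i$ can be taken to be hyperimmune-free, with its first $n$ digits having Kolmogorov complexity $n-O(\log n)$, so the theorem contains Kumabe's theorem and the unrelativized form of Liu's. We note that the hyperimmune-free reals have classical Hausdorff dimension $0$, as follows from \cite[Theorem~6.1]{KM}.

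Theorem~\ref{thm:three} shows that three summands of this kind are enough for almost every $x$. By Theorem~\ref{thm:not-two-ae}, three is optimal. Theorem~\ref{thm:not-two} gives a real that is not a sum of two reals of minimal degree, hyperimmune-free or otherwise. Thus the least number of summands that works for all reals is three or four. We have not been able to decide which, and we do not address the question in \cite{KM} about arbitrarily slow-growing $\DNC$ functions.

The forcing has the same outline as those in \cite[Sections 4 and 5]{KM}. A condition consists of a computable object together with a small c.e.\ ``bad set'', and each functional is forced to be partial, to have a computable value, or to be invertible. The difficulty is that bushiness says nothing about sums: a very bushy tree may fix infinitely many binary digits of its paths, in long blocks. We therefore replace trees by measures, and we call a set big only if the current measure can be moved into it with an arbitrarily small change in a certain Fourier norm.

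Two ingredients are borrowed. The idea of obtaining splittings from a random partition of the outputs of a functional is Liu's~\cite{Liu1,Liu2}. Our norm is suggested by transference arguments in additive combinatorics, from which we take the use of restriction estimates~\cite{Green} and of polynomial approximation to test functions~\cite{Gowers}. For standard facts about computability and randomness we refer to \cite{DH}.

\section{Definitions and analytic lemmas}

We identify $Z\in2^\omega$ with the real $0.Z\in[0,1]$, so that continuous functions on $[0,1]$ become continuous functions on $2^\omega$. A \emph{measure} is a finite nonnegative Borel measure on $2^\omega$, and a \emph{signed measure} is a difference of two measures. For $s\in\R$, let
\[\hat\nu(s)=\int e^{-2\pi isZ}\,d\nu(Z).\]
The letter $\xi$ always denotes an integer. The numbers $\hat\nu(\xi)$ are the Fourier coefficients of the image of $\nu$ on the circle $\R/\Z$.

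Let $\psi(t)=t^2(1-\ln t)$ for $0<t\le1$, and let $\psi(0)=0$. This function is computable and increasing, and $t^2\le\psi(t)\le2t^{3/2}$.

\begin{definition}
Let $\cT$ be the set of trigonometric polynomials $g(t)=\sum_\xi a_\xi e^{2\pi i\xi t}$ such that $|a_\xi|\le1$ for all $\xi$ and $\sum_\xi\psi(|a_\xi|)\le1$. For $0<\delta<1$, let $\cT_\delta$ consist of those $g\in\cT$ with $|a_\xi|\le\delta$ for all $\xi$. For a signed measure $\rho$ and a measure $\nu$, let
\[
\norm\rho=\sup_{g\in\cT}\max\Big\{\Big|\int g\,d\rho\Big|,\ \Big|\int|g|\,d\rho\Big|\Big\},
\qquad
t_\nu(\delta)=\sup_{g\in\cT_\delta}\int|g|\,d\nu .
\]
We say that $\nu$ is \emph{tame} if $t_\nu(\delta)\to0$ as $\delta\to0$. A family of measures is \emph{uniformly tame} if the convergence is uniform over the family.
\end{definition}

Clearly $\norm\cdot$ satisfies the triangle inequality, and $|\hat\rho(\xi)|\le\norm\rho$ for all $\xi$. If $|\rho|\le\nu$, then $\norm\rho\le\norm\nu$. If $\mu$ and $\nu$ are measures, then $t_\nu(\delta)\le t_\mu(\delta)+\norm{\nu-\mu}$. Let $\lambda$ be the uniform measure. By Parseval's identity, $\norm\lambda=1$ and $t_\lambda(\delta)\le(1-\ln\delta)^{-1/2}$, so $\lambda$ is tame.

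Given $g\in\cT$ and $\delta$, we write $g=g_0+g_1$, where $g_0$ collects the terms with $|a_\xi|>\delta$. Then $g_0\in\cT$ and $g_1\in\cT_\delta$. Since $\sum|a_\xi|^2\le1$, the polynomial $g_0$ has at most $\delta^{-2}$ terms, and the absolute values of its coefficients add up to at most $1/\delta$.

\begin{lemma}\label{lem:basic}
Let $\nu$ be a tame measure.
\begin{enumerate}
\item $\norm\nu$ is finite. If $\nu_k\le\nu$ are measures and $\nu_k(2^\omega)\to0$, then $\norm{\nu_k}\to0$.
\item $\sum_\xi|\hat\nu(\xi)|^3$ and $\int_\R|\hat\nu(s)|^3\,ds$ are finite, and $\nu$ has no atoms.
\end{enumerate}
\end{lemma}
\begin{proof}
The decomposition $g=g_0+g_1$ shows that $\norm\mu\le t_\mu(\delta)+\mu(2^\omega)/\delta$ for every measure $\mu$. This gives (1).

For (2), suppose that $(a_\xi)$ is finitely supported and has $\ell^{3/2}$ norm at most $1/2$. Then $g(t)=\sum a_\xi e^{-2\pi i\xi t}$ is in $\cT$. So for every real $\theta$,
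\[\Big|\sum_\xi a_\xi\hat\nu(\xi+\theta)\Big|\le\int|g|\,d\nu\le\norm\nu.\]
By duality, $\sum_\xi|\hat\nu(\xi+\theta)|^3\le8\norm\nu^3$. Taking $\theta=0$ bounds the sum, and integrating over $\theta\in[0,1)$ bounds the integral. By Wiener's theorem, a measure on the circle whose Fourier coefficients tend to $0$ has no atoms.
\end{proof}

The point of tameness is that it reduces estimates of the norm to estimates of individual Fourier coefficients.

\begin{lemma}\label{lem:criterion}
Suppose that $\{\nu,\nu_0,\nu_1,\dots\}$ is uniformly tame and that $\sup_\xi|\hat\nu_k(\xi)-\hat\nu(\xi)|\to0$. Then $\norm{\nu_k-\nu}\to0$.
\end{lemma}
\begin{proof}
Given $\varepsilon>0$, choose $\delta$ such that $t_\mu(\delta)<\varepsilon$ for every $\mu$ in the family. Choose a polynomial $P$ with $|P(s)-\sqrt s|<\varepsilon$ on $[0,\delta^{-2}]$. Let $g=g_0+g_1\in\cT$. Replacing $g$ by $g_0$, or $|g|$ by $|g_0|$, changes an integral against $\nu_k-\nu$ by at most $2\varepsilon$. Moreover, $|g_0|$ is uniformly within $\varepsilon$ of $P(g_0\overline{g_0})$.

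Both $g_0$ and $P(g_0\overline{g_0})$ are trigonometric polynomials. For each of them, the sum of the absolute values of the coefficients is bounded by a number $M$ that depends only on $\delta$ and $P$. Hence
\[\norm{\nu_k-\nu}\le2\varepsilon+\varepsilon\,(\nu_k+\nu)(2^\omega)+M\sup_\xi|\hat\nu_k(\xi)-\hat\nu(\xi)|.\]
The masses $\nu_k(2^\omega)=\hat\nu_k(0)$ are bounded, and the lemma follows.
\end{proof}

A \emph{step function} is a locally constant function from $2^\omega$ to $\mathbb Q$. A \emph{weight} is a nonnegative step function. The \emph{support} $\supp f$ of a weight is the clopen set on which it is positive. We write $f\mu$ for the signed measure with density $f$ with respect to $\mu$.

\begin{lemma}\label{lem:limits}
A sequence $(\nu_k)$ of tame measures that is Cauchy in $\norm\cdot$ converges in $\norm\cdot$ to a tame measure $\nu$. Moreover, $\norm{u\nu_k-u\nu}\to0$ for every step function $u$.
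\end{lemma}
\begin{proof}
The inequality $t_{\nu_k}(\delta)\le t_{\nu_j}(\delta)+\norm{\nu_k-\nu_j}$ shows that the sequence is uniformly tame. Its masses are bounded, so a subsequence converges weakly to a measure $\nu$. The functions $g$ and $|g|$ are continuous, so $\norm{\nu_k-\nu}\le\limsup_j\norm{\nu_k-\nu_j}$. Hence $\norm{\nu_k-\nu}\to0$, and $\nu$ is tame.

For the second part, we may assume that $u\ge0$. Our measures have no atoms, so we may regard them as measures on the circle, and $u$ as a function with finitely many discontinuities. Choose a trigonometric polynomial $v$ with $\int|u-v|\,d\nu<\varepsilon$. Since $\nu_k\to\nu$ weakly on the circle, $\int|u-v|\,d\nu_k<\varepsilon$ for all large $k$. For such $k$,
\[\sup_\xi|\widehat{u\nu_k}(\xi)-\widehat{u\nu}(\xi)|\le2\varepsilon+M\norm{\nu_k-\nu},\]
where $M$ is the sum of the absolute values of the coefficients of $v$. The measures $u\nu_k$ and $u\nu$ are uniformly tame, so Lemma~\ref{lem:criterion} applies.
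\end{proof}

We can now introduce the notion that takes the place of bushiness.

\begin{definition}
Let $\mu$ be a tame measure and let $O\subseteq2^\omega$ be open. Let $\cK_\mu(O)$ be the closure under $\norm\cdot$, within the tame measures, of
\[\{f\mu: f\text{ is a weight and }\supp f\subseteq O\}.\]
We say that $O$ is \emph{$\mu$-big} if $\mu\in\cK_\mu(O)$, and \emph{$\mu$-small} otherwise.
\end{definition}

Note that $\cK_\mu(O)$ is closed under addition, and that $2^\omega$ is $\mu$-big. The next two lemmas correspond to the concatenation and small set closure properties of \cite[Section~2]{KM}.

\begin{lemma}[Concatenation property]\label{lem:concat}
If $O$ is $\mu$-big and $f$ is a weight, then $f\mu\in\cK_\mu(O\cap\supp f)$. A finite intersection of $\mu$-big sets is $\mu$-big.
\end{lemma}
\begin{proof}
If $f_k\mu\to\mu$, where $\supp f_k\subseteq O$, then $ff_k\mu\to f\mu$ by Lemma~\ref{lem:limits}. This proves the first statement. It implies that $\cK_\mu(O')\subseteq\cK_\mu(O\cap O')$ for every open $O'$, which gives the second.
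\end{proof}

\begin{lemma}[Core property]\label{lem:core}
Suppose that $B$ is $\mu$-small. Let $G$ be the set of $Z$ such that $B\cup(2^\omega\setminus[\sigma])$ is $\mu$-small for every $\sigma\prec Z$. Then $G$ is closed and disjoint from $B$, and $\mu(G)>0$.
\end{lemma}
\begin{proof}
The first two assertions are immediate. Let $S$ be the set of minimal strings $\sigma$ such that $B\cup(2^\omega\setminus[\sigma])$ is $\mu$-big. The cylinders $[\sigma]$ for $\sigma\in S$ partition $2^\omega\setminus G$. By the concatenation property, the restriction of $\mu$ to each of them is in $\cK_\mu(B)$. If $\mu(G)=0$, then the finite sums of these restrictions converge to $\mu$ by Lemma~\ref{lem:basic}(1). This would make $B$ $\mu$-big.
\end{proof}

\section{Forcing with tame measures}

\subsection{The partial order}

Call a tame measure $\mu$ \emph{effective} if the reals $\int u\,d\mu$ and $\norm{u\mu}$ are computable uniformly in the step function $u$. The uniform measure is effective, as we check in the appendix.

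The forcing conditions are pairs $p=(\mu,B)$, where
\begin{itemize}
\item $\mu$ is an effective tame measure, and
\item $B\subseteq2^\omega$ is a c.e.\ open set that is $\mu$-small.
\end{itemize}
Let $[p]$ denote the $\Pi^0_1$ class $2^\omega\setminus B$. A condition $q$ \emph{extends} $p$ if $[q]\subseteq[p]$. Let $\pP$ be the resulting preorder, which is countable.

Let $G_p$ be the set given by Lemma~\ref{lem:core}, and let $\mu_p$ be the restriction of $\mu$ to $G_p$. This is a nonzero tame measure concentrated on $[p]$. It need not be computable. If $\sigma$ is an initial segment of a member of $G_p$, then $p_\sigma=(\mu,B\cup(2^\omega\setminus[\sigma]))$ is a condition, and $[p_\sigma]=[p]\cap[\sigma]$.

Our initial bad set consists of the compressible strings. Let $C$ denote plain Kolmogorov complexity, and let $\log$ denote the logarithm to base $2$.

\begin{lemma}\label{lem:initial}
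There are a condition $p^0$ and a constant $c$ such that $C(Z\res n)\ge n-4\log n-c$ for all $Z\in[p^0]$ and all $n\ge1$.
\end{lemma}
\begin{proof}
Fix $n\ge1$, and let $M=2^n$ and $L=1+\ln3M$. We first note that a trigonometric polynomial with at most $M$ terms and with $\sum|a_\xi|^2\le1/(2L)$ belongs to $\cT$. Indeed, the coefficients of absolute value at least $1/(3M)$ contribute at most $1/2$ to $\sum\psi(|a_\xi|)$, and the others contribute at most $L/(9M)<1/2$. By duality, every tame $\nu$ satisfies
\[\sum_{|\xi|<M/2}|\hat\nu(\xi)|^2\le2L\norm\nu^2.\]
The Fej\'er kernel $\sum_{|\xi|<M/2}(1-2|\xi|/M)e^{2\pi i\xi t}$ is nonnegative, and it is at least $2M/\pi^2$ when $|t|\le1/M$. Evaluating it at $Y-Z$ and integrating against $d\nu(Y)\,d\nu(Z)$, we obtain
\[\sum_{|\sigma|=n}\nu([\sigma])^2\le\pi^2L\,2^{-n}\norm\nu^2.\]

Let $B$ be the open set generated by the nonempty strings $\sigma$ with $C(\sigma)<|\sigma|-4\log|\sigma|-c$. At most $2^{n-c+1}n^{-4}$ of these have length $n$. By the Cauchy--Schwarz inequality, their cylinders have total $\nu$-measure $O(2^{-c/2}n^{-3/2})\norm\nu$, with an absolute implied constant. So for $c$ large enough, $\nu(B)\le\norm\nu/2$ for every tame $\nu$.

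It follows that $\nu(2^\omega)\le\norm\nu/2$ for every $\nu\in\cK_\lambda(B)$. Since $\lambda(2^\omega)=\norm\lambda=1$, the set $B$ is $\lambda$-small. Let $p^0=(\lambda,B)$.
\end{proof}

Both of our infinite constructions are instances of the following lemma.

\begin{lemma}[Fusion]\label{lem:fusion}
Let $p=(\mu,B)$ be a condition, and let $(\cQ_s)_{s\in\omega}$ be a uniformly c.e.\ sequence of families of clopen sets. Suppose that for every $s$, every weight $f$ and every $\varepsilon>0$, there is a weight $f'$ such that
\[\supp f'\subseteq\supp f,\qquad\supp f'\in\cQ_s,\qquad\norm{f'\mu-f\mu}<\varepsilon.\]
Then there are an extension $q$ of $p$ and a computable sequence of clopen sets $Q_s\in\cQ_s$ such that $[q]\subseteq Q_s$ for all $s$.
\end{lemma}
\begin{proof}
Fix a positive rational $\varepsilon$ that is less than the distance from $\mu$ to $\cK_\mu(B)$. List the step functions effectively as $u_0=1,u_1,u_2,\dots$. Let $f_0=1$. Given $f_s$, search for a weight $f_{s+1}$ whose support $Q_s$ is in $\cQ_s$ and is contained in $\supp f_s$, and such that
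\[\norm{u_j(f_{s+1}-f_s)\mu}<\varepsilon2^{-s-1}\quad\text{for all }j\le s.\]
Such a weight exists by the hypothesis and Lemma~\ref{lem:limits}. We can find one because $\mu$ is effective.

By Lemma~\ref{lem:limits}, the measures $f_s\mu$ converge to a tame measure $\nu$, and $\norm{u_j\nu-u_jf_s\mu}\le\varepsilon2^{-s}$ whenever $j\le s$. So $\nu$ is effective. Also $\norm{\nu-\mu}\le\varepsilon$, so $\nu\notin\cK_\mu(B)$.

Let $B'=B\cup\bigcup_s(2^\omega\setminus Q_s)$. Suppose that $u$ is a weight with $\supp u\subseteq B'$. The sets $Q_s$ are decreasing, so by compactness $\supp u\cap Q_s\subseteq B$ for all large $s$. Hence $u\nu=\lim_suf_s\mu$ is in $\cK_\mu(B)$. This shows that $\cK_\nu(B')\subseteq\cK_\mu(B)$. Therefore $B'$ is $\nu$-small, and we can let $q=(\nu,B')$.
\end{proof}

\subsection{Forcing $\Gamma^Z$ to be partial or total}

\begin{claim}\label{clm:total}
Let $\Gamma$ be a Turing functional. Every condition has an extension $q$ such that either $\Gamma^Z$ is partial for all $Z\in[q]$, or $\Gamma^Z$ is total for all $Z\in[q]$.
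\end{claim}
\begin{proof}
Let $p=(\mu,B)$, and let $W_n=\{Z:\Gamma^Z(n)\text{ converges}\}$. If $B\cup W_n$ is $\mu$-small for some $n$, let $q=(\mu,B\cup W_n)$.

Otherwise, let $\cQ_n$ be the family of clopen subsets of $B\cup W_n$. These families are uniformly c.e.\ by compactness. By the concatenation property, they satisfy the hypothesis of Lemma~\ref{lem:fusion}. The resulting $q$ has $[q]\subseteq W_n$ for all $n$.
\end{proof}

In the second case, there is a functional $\Xi$ that is total on $2^\omega$ and agrees with $\Gamma$ on $[q]$. On oracle $Z$ and input $n$, it waits until $\Gamma^Z(n)$ converges or $Z$ is seen to be in the bad set, and outputs $0$ if the latter happens first. By compactness, a single computable function bounds $\Xi^Z$ for all $Z$.

\subsection{Forcing $\Xi^Z$ to be computable}

Fix a condition $p=(\mu,B)$ and a total functional $\Xi\colon2^\omega\to2^\omega$. For a computable $Y\in2^\omega$, let $O_Y$ be the c.e.\ open set $\{Z:\Xi^Z\ne Y\}$. If $B\cup O_Y$ is $\mu$-small for some such $Y$, then $q=(\mu,B\cup O_Y)$ extends $p$, and $\Xi^Z=Y$ for all $Z\in[q]$.

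\subsection{Forcing $\Xi^Z\ge_TZ$}

Assume instead that $B\cup O_Y$ is $\mu$-big for every computable $Y$. Let $\cQ_l$ be the family of clopen sets $Q$ for which there are an $N$ and a \emph{labeling} $h\colon2^N\to2^l$ such that
\[h(\Xi^Z\res N)=Z\res l\quad\text{for all }Z\in Q\setminus B.\]
For given $Q$ and $h$, this says that a certain clopen set is contained in $B$. So the families $\cQ_l$ are uniformly c.e., and a labeling can be found effectively for each of their members.

\begin{claim}\label{clm:split}
The families $\cQ_l$ satisfy the hypothesis of Lemma~\ref{lem:fusion}.
\end{claim}

The idea is to choose the labeling at random, discard the points that it labels incorrectly, and scale up what remains. The errors cancel except at outputs that occur with positive probability, so we deal with those first.

\begin{proof}
Fix $l$, a weight $f$, and $\delta>0$. Let $k=2^l$, and list the strings of length $l$ as $\sigma_1,\dots,\sigma_k$.

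\emph{Step 1: separating the atoms.} We define weights $b_j$, $d_j$ and pairwise disjoint finite sets $A_j$ of computable reals, by recursion on $j\le k$. Let $O$ be the intersection of the sets $O_Y$ for $Y\in A_1\cup\dots\cup A_{j-1}$. By the concatenation property, $B\cup O$ is $\mu$-big. So there is a weight $f_j$, with support contained in $(B\cup O)\cap\supp f\cap[\sigma_j]$, such that
\[\norm{f_j\mu-1_{[\sigma_j]}f\mu}<\delta.\]
By compactness we can write $f_j=b_j+d_j$, where $\supp b_j\subseteq B$ and $\supp d_j\subseteq O$.

The image of $d_j\mu$ under $\Xi$ is a computable measure, so its atoms are computable. None of them lies in an earlier $A_i$. Let $A_j$ be a finite set of these atoms, and write
\[d_j\mu=\gamma_j+\alpha_j+\kappa_j,\]
where $\gamma_j$ is the restriction of $d_j\mu$ to $\Xi^{-1}(A_j)$, and $\alpha_j$ is its restriction to the preimage of the other atoms. By Lemma~\ref{lem:basic}(1), we can take $A_j$ large enough that $\norm{\alpha_j}<\delta$. The measure $\kappa_j$ is tame, and its image under $\Xi$ has no atoms.

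\emph{Step 2: a random labeling.} Let $N$ be large enough that the members of $\bigcup_jA_j$ have distinct initial segments of length $N$. Call these initial segments \emph{reserved}. For $Y\in A_j$, let $h(Y\res N)=\sigma_j$. Label the other strings in $2^N$ independently and uniformly at random. For $y\in2^N$, let
\[
w_j(y)=\begin{cases}
0&\text{if }h(y)\ne\sigma_j,\\
1&\text{if }h(y)=\sigma_j\text{ and $y$ is reserved},\\
k&\text{if }h(y)=\sigma_j\text{ and $y$ is not reserved}.
\end{cases}
\]
We also write $w_j$ for the weight $Z\mapsto w_j(\Xi^Z\res N)$. Let $f'=\sum_j(b_j+w_jd_j)$. Then $\supp f'\subseteq\supp f$. If $Z\in\supp f'\setminus B$, then $w_jd_j$ is positive at $Z$ for some $j$, so $Z\res l=\sigma_j=h(\Xi^Z\res N)$. Hence $\supp f'\in\cQ_l$, whatever the random labels are.

Since $w_j\gamma_j=\gamma_j$ and $|w_j-1|\le k$, we have
\begin{equation}\label{eq:error}
\norm{f'\mu-f\mu}\le k\delta+k^2\delta+\sum_j\norm{w_j\kappa_j-\kappa_j}.
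\end{equation}
As $\delta$ is arbitrary, it remains to choose a labeling for each large $N$ so that the last sum tends to $0$ as $N\to\infty$. The measures $w_j\kappa_j$ are bounded by $k\kappa_j$, so they are uniformly tame. By Lemma~\ref{lem:criterion}, it is enough that the Fourier coefficients of each $(w_j-1)\kappa_j$ tend to $0$ uniformly in $\xi$.

\emph{Step 3: the Fourier estimate.} Fix $j$, and write $\kappa$ for $\kappa_j$. For $y\in2^N$, let $\kappa^y$ be the restriction of $\kappa$ to $\Xi^{-1}([y])$. Since the image of $\kappa$ has no atoms, $\max_y\kappa^y(2^\omega)\to0$ as $N\to\infty$. The number of reserved strings is fixed, so their contribution to the Fourier coefficients of $(w_j-1)\kappa$ tends to $0$ uniformly. The other strings contribute
\[R_j(\xi)=\sum_{y\text{ not reserved}}(w_j(y)-1)\,\widehat{\kappa^y}(\xi).\]
The variables $w_j(y)-1$ in this sum are independent, have mean $0$, and are bounded by $k$. When we expand $|R_j(\xi)|^4$ and take expectations, only the terms whose four indices agree in pairs survive. Therefore
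\begin{equation}\label{eq:fourth}
\mathbb E\sum_\xi|R_j(\xi)|^4\le3k^4\sum_\xi\Big(\sum_{y\in2^N}|\widehat{\kappa^y}(\xi)|^2\Big)^2.
\end{equation}

Pass to the circle, and let a tilde denote reflection. The inner sum on the right of \eqref{eq:fourth} is the Fourier coefficient at $\xi$ of the measure
\[\rho_N=\sum_y\kappa^y*\widetilde{\kappa^y}\le\kappa*\widetilde\kappa.\]
By Lemma~\ref{lem:basic}(2), the coefficients $|\hat\kappa(\xi)|^2$ of $\kappa*\widetilde\kappa$ are square summable, so $\kappa*\widetilde\kappa$ has a density in $L^2$. The measures $\rho_N$ therefore have densities that are bounded by a fixed $L^2$ function. Their masses $\sum_y\kappa^y(2^\omega)^2$ tend to $0$, so by dominated convergence the densities tend to $0$ in $L^2$. By Parseval's identity, the right side of \eqref{eq:fourth} tends to $0$.

For each large $N$, choose a labeling for which $\sum_j\sum_\xi|R_j(\xi)|^4$ is at most its expectation. Then $\sup_\xi|R_j(\xi)|\to0$ for each $j$, which is what \eqref{eq:error} requires.
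\end{proof}

Let $q$ and $(Q_l)$ be given by Lemma~\ref{lem:fusion}. If $Z\in[q]$, then we can compute $Z\res l$ from $\Xi^Z$ by finding a labeling for $Q_l$ and applying it. So $\Xi^Z\ge_TZ$ for all $Z\in[q]$.

\medskip

We summarize the section as follows. Let $\mathcal M$ be the set of real numbers of hyperimmune-free minimal degree whose fractional part $Z$ satisfies $C(Z\res n)\ge n-4\log n-O(1)$. The members of $\mathcal M$ have effective Hausdorff dimension $1$, and so have $\DNC$ degree~\cite{KMS}. Note that $\mathcal M$ is invariant under adding dyadic rationals.

\begin{theorem}\label{thm:generic}
There are dense sets $\cD_0,\cD_1,\ldots\subseteq\pP$ with the following property. If $Z\in[p^0]$, and for each $n$ there is a $q\in\cD_n$ with $Z\in[q]$, then $Z\in\mathcal M$.
\end{theorem}
\begin{proof}
For each functional $\Gamma$, take the dense set given by Claim~\ref{clm:total}. For each total functional $\Xi\colon2^\omega\to2^\omega$, take the set of $q$ such that $\Xi^Z$ is computable for all $Z\in[q]$, or $\Xi^Z\ge_TZ$ for all $Z\in[q]$. We have just shown that this set is dense.

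The first family ensures that every function computable from $Z$ is computed from it by a total functional. So $Z$ is hyperimmune-free. The second then ensures that every set computable from $Z$ is computable or computes $Z$. The complexity bound holds by Lemma~\ref{lem:initial}, and it implies that $Z$ is not computable.
\end{proof}

\section{Sums of reals of minimal degree}

For a condition $p$ and a nonzero real $c$, let $\mu_p^c$ be the image of $\mu_p$ on $\R$ under $Z\mapsto cZ$. By Lemma~\ref{lem:basic}(2), its Fourier transform is bounded and lies in $L^3(\R)$. A convolution of two such measures therefore has its transform in $L^2$, and is absolutely continuous. A convolution of three or more has its transform in $L^1$, and has a continuous density.

\begin{theorem}\label{thm:four}
Let $c_1,\dots,c_4$ be nonzero reals. For every real $x$, there are $z_1,\dots,z_4\in\mathcal M$ such that $\sum_ic_iz_i=x$. In particular, every real is the sum of four reals of minimal degree.
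\end{theorem}
\begin{proof}
For a tuple $\vec p=(p_1,\dots,p_4)$ of conditions, let $U(\vec p\,)$ be the open set on which the continuous density of $\mu_{p_1}^{c_1}*\dots*\mu_{p_4}^{c_4}$ is positive. It is nonempty, and it is contained in the compact set $\sum_ic_i[p_i]$.

\begin{claim}\label{clm:four}
Suppose that $x\in U(\vec p\,)$, that $1\le i\le4$, and that $\cD$ is dense. Then $p_i$ can be replaced by an extension in $\cD$ so that $x$ remains in $U(\vec p\,)$.
\end{claim}
\begin{proof}
Say $i=1$. Let $H$ be the continuous density of the convolution of the other three measures. The density at $x$ of the convolution of all four is
\[\int H(x-c_1Z)\,d\mu_{p_1}(Z),\]
and this is positive. So there is a $Z\in G_{p_1}$ at which the integrand is positive. By continuity, there is a $\sigma\prec Z$ such that the integrand is positive on all of $[\sigma]$. Let $q\in\cD$ extend $(p_1)_\sigma$. The measure $\mu_q$ is nonzero and is concentrated on $[\sigma]$, so $\int H(x-c_1Z)\,d\mu_q(Z)>0$.
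\end{proof}

Suppose first that $x\in U(p^0,p^0,p^0,p^0)$. Applying the claim repeatedly, we build a descending sequence of tuples $\vec p$, each with $x\in U(\vec p\,)$, such that each coordinate meets each of the dense sets of Theorem~\ref{thm:generic}. Along this sequence, the compact sets
\[\Big\{(Z_1,\dots,Z_4)\in[p_1]\times\dots\times[p_4]:\sum_ic_iZ_i=x\Big\}\]
are nonempty and decreasing. Any point in their intersection is a solution with all coordinates in $\mathcal M$.

For general $x$, choose a dyadic rational $r$ with $x-c_1r\in U(p^0,p^0,p^0,p^0)$. Find a solution for $x-c_1r$, and add $r$ to its first coordinate.
\end{proof}

A subset of $\R$ that spans it over $\mathbb Q$ contains a basis, and the exponential function preserves Turing degrees. So we have:

\begin{corollary}
There is a Hamel basis consisting of reals of minimal degree. Every nonzero real is the product of four reals of minimal degree.
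\end{corollary}

With one summand fewer, the function $H$ is only defined almost everywhere. This costs us a null set of targets.

\begin{theorem}\label{thm:three}
Let $c_1,c_2,c_3$ be nonzero reals. The set of reals that are not of the form $c_1z_1+c_2z_2+c_3z_3$ with $z_1,z_2,z_3\in\mathcal M$ is null and meager.
\end{theorem}
\begin{proof}
Define $U(\vec p\,)$ for triples as before. Given a triple $\vec p$, an index $i$ and a dense set $\cD$, let $E$ be the set of $x\in U(\vec p\,)$ for which the conclusion of Claim~\ref{clm:four} fails. This set is relatively closed in $U(\vec p\,)$. We show that it is null, and hence also nowhere dense.

Suppose not, and say $i=1$. The function
\[H(a)=(\mu_{p_2}^{c_2}*\mu_{p_3}^{c_3})(E-a)\]
is continuous, because the convolution is absolutely continuous. For any condition $q$,
\[(\mu_q^{c_1}*\mu_{p_2}^{c_2}*\mu_{p_3}^{c_3})(E)=\int H(c_1Z)\,d\mu_q(Z).\]
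This is positive for $q=p_1$. Arguing as in Claim~\ref{clm:four}, we find a $q\in\cD$ extending $p_1$ for which it is again positive. Then $E$ meets $U(q,p_2,p_3)$, contrary to the definition of $E$.

There are countably many triples, and we use countably many dense sets. So the construction in Theorem~\ref{thm:four} can be carried out for all $x\in U(p^0,p^0,p^0)$ outside a null and meager set. The translates of $U(p^0,p^0,p^0)$ by the numbers $c_1r$, for $r$ a dyadic rational, cover $\R$.
\end{proof}

\section{Two summands}

We first show that Theorem~\ref{thm:three} is optimal.

\begin{theorem}\label{thm:not-two-ae}
Almost no real is the sum of two reals of hyperimmune-free minimal degree.
\end{theorem}
\begin{proof}
Every $Z\in2^\omega$ of hyperimmune-free minimal degree lies in a null $\Pi^0_1$ class. To see this, let $Z_0$ be the sequence of its even digits. If $Z_0$ is computable, take $\{Y:Y_0=Z_0\}$. Otherwise $Z\le_TZ_0$. Since $Z_0$ is hyperimmune-free, there is a total functional $\Psi$ with $\Psi^{Z_0}=Z$, and $\{Y:\Psi^{Y_0}=Y\}$ is null by Fubini's theorem.

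Fix a null $\Pi^0_1$ class $P$. Given $e$, we can compute a length $l_e$ and a set $S_e$ of at most $2^{l_e-e}$ strings of length $l_e$ whose cylinders cover $P$. If $\varphi_e^{0'}(e)$ converges to the code of a string $\sigma$ of length $l_e$, let
\[V_e=\bigcup_{\tau\in S_e}([\sigma]+[\tau])\subseteq\R/\Z.\]
Otherwise let $V_e$ be empty. The measure of $V_e$ is at most $2^{1-e}$. So almost every $x$ lies, modulo $1$, in only finitely many $V_e$, simultaneously for all of the countably many classes $P$.

Suppose that such an $x$ equals $Y+Z$ modulo $1$, where $Z\in P$. Then for all but finitely many $e$, the code of $Y\res l_e$ differs from $\varphi_e^{0'}(e)$. So $Y$ computes a function that is $\DNC$ relative to $0'$. By a theorem of Miller~\cite[Theorem~6.1]{KM}, every such function has hyperimmune degree. Hence $Y$ is not hyperimmune-free.
\end{proof}

For suitable $x$, the restriction to hyperimmune-free degrees can be dropped. We use the following result of Downey, Jockusch and Stob~\cite{DJS}: there is a single function that dominates every function computable from a minimal degree. (Minimal degrees are array computable, so the modulus function of $0'$ will do.)

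\begin{theorem}\label{thm:not-two}
There is a real that is not the sum of two reals of minimal degree.
\end{theorem}
\begin{proof}
Let $F$ be such a dominating function. We may assume that it is strictly increasing and that $F(n)>n$. Choose positive integers $n_i\equiv i\pmod5$ with $n_{i+1}>F(F(n_i))$, and let $x=\sum_i2^{-n_i}$. Since negation preserves degrees, it suffices to derive a contradiction from $x=a-b$, where $a$ and $b$ have minimal degree.

Let $b_1b_2\dots$ be the digits of the fractional part of $b$. For all large $n$, there is a zero among them at some position in $(n,F(n)]$. So there is an $i_0\ge1$ such that for $i\ge i_0$, the last position $m_i\le n_i$ at which $b$ has a zero satisfies $m_i>F(n_{i-1})$. Deleting the terms with $i<i_0$ from $x$ changes $a$ by a rational. Once we have done so, the digits of $a$ are those of $b$ with the blocks $[m_i,n_i]$ complemented.

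Let $A=\{n:a_n\ne a_{n+1}\}$ and $B=\{n:b_n\ne b_{n+1}\}$. These sets have the same degrees as $a$ and $b$, and their symmetric difference is
\[E=\bigcup_{i\ge i_0}\{m_i-1,\ n_i\}.\]
We need two properties of $E$. First, every interval $[n,F(n))$ contains at most two elements of $E$. Second, $A$ computes no infinite subset of $E$. Indeed, the $(2i+1)$st element of such a subset is at least $F(n_i)>F(i)$.

For $r<5$ and any set $S$, let $S_r=\{n\in S:n\equiv r\pmod5\}$. Each $E_r=A_r\mathbin\triangle B_r$ is infinite, so by the second property $B_r$ is not computable. By minimality, $B=\Psi_r^{B_r}$ for some functional $\Psi_r$. For all large $n$, the five computations $\Psi_r^{B_r}(n)$ only query numbers below $F(n)$.

We now compute $B$ from $A$. Suppose that $n$ is large and that we know $B\res n$. For a set $D\subseteq[n,\infty)$ with at most two elements, let $B^D$ agree with $B$ below $n$, and with $A\mathbin\triangle D$ from $n$ on. Search for such a $D$ with
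\[\Psi_r^{(B^D)_r}(n)=B^D(n)\quad\text{for all }r<5,\]
and output $B^D(n)$.

The search halts, because $D^*=E\cap[n,F(n))$ passes the test: $B^{D^*}$ agrees with $B$ below $F(n)$. Suppose that $D$ also passes. The set $D\cup D^*$ has at most four elements, so it misses some residue class $r$. Then $(B^D)_r=(B^{D^*})_r$, and so $B^D(n)=B^{D^*}(n)=B(n)$.

Thus $A$ computes $B$, and hence $E$. This contradicts the second property.
\end{proof}

\subsection{A question}

The fourth summand is used in Claim~\ref{clm:four}, where the other coordinates must compensate for an arbitrary extension of $p_1$. Two coordinates could do this if the density of their convolution remained continuous and positive at the points we need. Our norm does not control that density pointwise, and the proof of Theorem~\ref{thm:not-two} shows that minimality itself forces gaps in the sum of two coordinates. A different argument seems to be needed.

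\begin{question}
Is every real the sum of three reals of minimal degree? Is almost every real the sum of two?
\end{question}

\section{Appendix}

\begin{lemma}
The uniform measure $\lambda$ is effective.
\end{lemma}
\begin{proof}
Let $u$ be a step function. We compute $\norm{u\lambda}$ by a sequence of approximations, each of which can be made to any prescribed accuracy.

Replacing $g\in\cT$ by $g_0$ changes $\int gu\,d\lambda$ and $\int|g|u\,d\lambda$ by at most $(1-\ln\delta)^{-1/2}\max|u|$. So we may restrict the supremum to polynomials
\[g(t)=\sum_{j\le k}a_je^{2\pi i\xi_jt},\]
where $k$ is fixed and $\vec\xi=(\xi_1,\dots,\xi_k)$ ranges over the tuples of distinct integers. The coefficient vector $\vec a$ ranges over the computable compact set given by $\sum_j\psi(|a_j|)\le1$. Both integrals are Lipschitz in $\vec a$, uniformly in $\vec\xi$, so we may restrict $\vec a$ to a finite net. Fix one such $\vec a$.

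As in Lemma~\ref{lem:criterion}, we can approximate $|g|$ uniformly by a polynomial in $g\overline g$, chosen independently of $\vec\xi$. Each of the two integrals then takes the form
\[\sum_{\vec n\in J}d_{\vec n}\,\widehat{u\lambda}(\vec n\cdot\vec\xi\,),\]
where the finite set $J\subseteq\Z^k$ and the computable numbers $d_{\vec n}$ do not depend on $\vec\xi$. Since $\widehat{u\lambda}(m)=O(1/|m|)$ with a constant computable from $u$, we may replace $\widehat{u\lambda}(m)$ by $0$ for $|m|$ greater than some $R$.

The resulting sum depends only on which of the finitely many equations $\vec n\cdot\vec\xi=m$, for $\vec n\in J$ and $|m|\le R$, are true. By the decidability of Presburger arithmetic, we can determine which patterns of truth values are realized by tuples of distinct integers. The supremum is thus reduced to a maximum over a computable finite list.
\end{proof}

\end{document}
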